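# Adaptive Mechanisms for Incentivized Participation in Randomized Trials

Claude

*Autonomous unpublished manuscript*

## Abstract

Li and Slivkins study randomized trials that must be individually rational under the agents' Bayesian beliefs, and accurate under adversarial outcomes. They attain mean squared error $2\,\mathtt{bench}/m$ on $m$ agents, for a benchmark determined by the prior. Their lower bound covers mechanisms that stop adapting for a constant fraction of the trial. We show that this restriction cannot be removed, and we determine the optimal error among *all* mechanisms.

The optimal error is governed by a variance-weighted benchmark $V^*\le(\mathtt{bench}-1)/4$, which can be smaller than $\mathtt{bench}$ by an arbitrary factor. Our mechanism has error $(V^*+o(1))/m$, and no mechanism improves on this by more than a factor $4e$. The constant $V^*$ is exact if the prior has a density and there are no private types. We also learn type frequencies on the fly, answering a question of Li and Slivkins, and we find the optimal dependence on the number of interim reviews.

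**Keywords:** incentive-compatibility, randomized controlled trials, adaptive experiments, minimax estimation

## 1 Introduction

A randomized controlled trial needs data on every treatment, while each participant wants the best one. Li and Slivkins (2022), henceforth LS, reconcile these goals without payments. The trial uses data that the agents cannot see to favor the better treatments, which makes participation attractive. Incentives are evaluated under the agents' prior $\mathcal P$ over stationary environments. Accuracy is evaluated against an adversary.

**Our scope.** The LS mechanisms fix their sampling policy after a warm-up. For a finitely supported prior and $m$ subsequent agents, their error is at most $2\,\mathtt{bench}/m$. Here $1/\mathtt{bench}$ is the largest sampling probability that can be promised to every arm in every state. LS prove a matching lower bound, up to constants, for mechanisms that ignore new data during an interval covering a constant fraction of the trial. We ask what an unrestricted mechanism can achieve.

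**Our results.** We define a single-round benchmark $V^*$ and prove the following.

1. *A better mechanism* (Theorem 5.2). Its error is $(V^*+O(m^{-1/8}))/m$ against every adversary. Asymptotically, this improves the LS guarantee by a factor of at least 8 on every instance. On some instances it beats their *lower* bound by an arbitrarily large factor (Appendix A).
2. *A lower bound for all mechanisms* (Theorem 5.3). Every incentive-compatible mechanism has error at least $(V^*/(4e)-o(1))/m$. For priors with a density and no private types, the bound is $(V^*-o(1))/m$, which is exactly tight.
3. *Unknown type frequencies* (Theorem 5.2). Without knowing the frequencies, and for any arrival order, the same mechanism improves on the guarantee that LS obtain from exact frequencies. This answers their third open question.
4. *Few reviews* (Theorem 6.1). With $K\ge2$ predetermined batches, the optimal error is $(V^*+\mathtt{bench}/K)/m$ up to absolute constants. The LS rate is the case of bounded $K$.

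Results 1–3 allow arbitrary priors. They do not need the LS assumptions of finite support, full-support outcomes, or strict incentive-compatibility of the best-arm policy.

**Significance.** An adversary can hurt a rarely sampled arm only by making its outcomes more variable than predicted. The mechanism can detect this and switch to uniform sampling. The agents consider such a switch very unlikely, so it barely affects their incentives. The price of incentives is therefore set by the variances that the agents expect, and not by the worst possible variances. Our guarantees hold for large $m$, with an instance-dependent threshold that we do not optimize.

**Map of the paper.** Section 3 gives the model. Section 4 presents the homogeneous case, where $V^*$ has a closed form. Section 5 states and proves the general results, and Section 6 treats batched trials.

## 2 Related work

**Incentivized participation and exploration.** LS is the closest work, and we know of no later improvement of its bounds. We use its model and two of its ideas: averaging a mechanism into a single-round policy, and absorbing estimation errors by mixing in a policy with strict incentives.

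Incentivizing exploration through information asymmetry goes back to Kremer et al. (2014) and Mansour et al. (2015). Ramalingam et al. (2026) and Chakarov et al. (2026) relax the assumptions on agents' information. That literature concerns rewards and regret. Posterior sampling is used for incentives by Sellke and Slivkins (2021), and the distributional identity behind it is standard (Russo and Van Roy, 2014).

**Multi-armed bandits.** Bubeck and Slivkins (2012) run a stochastic bandit algorithm, test its assumptions, and switch permanently to an adversarial algorithm if a test fails. Our mechanism follows this pattern. Its main test tracks the variance of the final estimator.

**Statistics.** We use the augmented inverse propensity estimator (Robins et al., 1994). Variance-dependent sampling is the idea behind Neyman allocation; see Dai et al. (2023) for an adaptive version with fixed outcomes. Sudijono et al. (2026) and Hull (2026) give sharp minimax results without incentive constraints.

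Armstrong (2022) and Li and Simchi-Levi (2026) prove efficiency bounds for adaptive designs in terms of average sampling rates. The former imposes budget constraints in probability, and the latter assumes local unbiasedness. Our estimators are arbitrary, and our constraints hold only in expectation over a prior. Our lower bounds adapt Le Cam's two-point method and the van Trees inequality (Gill and Levit, 1995) to this setting.

## 3 Our model

The model is that of LS, with two generalizations. The prior is arbitrary, and the type distribution may be unknown.

### 3.1 Bandit model: the interaction protocol

There are $n\ge2$ arms, a finite outcome set $\Omega$ with $|\Omega|\ge 2$, and a finite type set $\Theta=\Theta_{\rm pub}\times\Theta_{\rm pri}$. A *warm-up stage* of $T_0$ rounds is followed by a *main stage*, whose rounds we number $1,\dots,m$. Before the trial, an adversary draws a table that lists a type $\theta_t$ and outcomes $(\omega_{a,t})_{a\in[n]}$ for every round.

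In round $t$, the mechanism uses its history and internal randomness to choose a distribution $\sigma_t(\theta)$ over arms for each type $\theta$. It then sees the agent's public type and reported private type, and uses the corresponding distribution $p_t$. It draws $a_t\sim p_t$ and observes $\omega_t=\omega_{a_t,t}$. Agents know the mechanism and their own types, but not the history.

### 3.2 Statistical model: the performance objective

From a single run, the mechanism outputs an estimate $\hat f(a)\in[0,1]$ for every arm $a$ and every scoring function $f:\Omega\to[0,1]$. Under truthful reporting, its error is
$$\mathtt{ERR}(\mathtt{mech}\mid\mathtt{adv})=\max_{f,a}\ \mathbb E\Big[\Big(\hat f(a)-\frac1m\sum_{t=1}^m f(\omega_{a,t})\Big)^2\Big].$$

### 3.3 Economic model: beliefs and incentives

A *state* $\psi$ specifies an outcome distribution $\psi(\cdot\mid a,\theta)$ for each arm and type, depending on the type only through its public part. Let $\Psi$ be the set of states. The agents believe that:

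- the true state $\psi^*$ is drawn from a known Borel prior $\mathcal P$ on $\Psi$;
- types are i.i.d. from a distribution $D$, independently of $\psi^*$;
- outcomes are drawn independently according to $\psi^*$.

The utilities $u(\omega,\theta_{\rm pri})\in[0,1]$ and outside options $U_{\rm out}(\theta)\in[0,1]$ are known. Let $U_\psi(a,\theta)$ be the mean utility of arm $a$ for type $\theta$ in state $\psi$. Under the beliefs, with truthful reports in earlier rounds, a type $\theta$ that reports $\theta'$ receives
$$U_t(\theta,\theta')=\mathbb E\Big[\sum_a\sigma_{t,a}(\theta')\,U_{\psi^*}(a,\theta)\Big].$$
*Bayesian individual rationality* (BIR) requires $U_t(\theta,\theta)\ge U_{\rm out}(\theta)$. *Bayesian incentive compatibility* (BIC) requires $U_t(\theta,\theta)\ge U_t(\theta,\theta')$ whenever $\theta$ and $\theta'$ have the same public type.

The mechanism knows only that $D$ lies in a nonempty closed set $\mathcal D$. Each $D\in\mathcal D$ gives every public type probability at least $q>0$. A mechanism is *feasible* if it is BIR and BIC in every main-stage round, for every $D\in\mathcal D$. The LS model has $\mathcal D=\{D\}$.

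As in LS, the warm-up is treated separately and may use paid volunteers. Our positive results assume that its data $H_0$ is useful: for some $\eta>0$ independent of $m$,
$$\mathbb E\Big[\max_a\mathbb E[U_{\psi^*}(a,\theta)\mid H_0]\Big]\ge U_{\rm out}(\theta)+\eta\qquad\text{for all }\theta\in\Theta,\ D\in\mathcal D.\tag{W}$$

**Remark 3.1.** A constant-size warm-up suffices. Let $U^*(\theta)=\mathbb E_{\psi\sim\mathcal P}\max_aU_\psi(a,\theta)$, and suppose $\eta^*=\min_\theta\,(U^*(\theta)-U_{\rm out}(\theta))>0$. Suppose that, with probability at least $1-\eta^*/4$, each (arm, public type) pair is sampled at least $N=\lceil32\ln(2n)/\eta^{*2}\rceil$ times. By the sub-Gaussian maximal inequality, the empirically best arm on $N$ samples loses at most $2\sqrt{\ln(2n)/(2N)}\le\eta^*/4$ in expectation. So (W) holds with $\eta=\eta^*/2$.

### 3.4 Preliminaries

**State-aware policies.** A *state-aware policy* is a measurable map $\sigma$ from pairs $(\psi,\theta)$ to distributions over arms. It is *feasible* if BIR and BIC hold with $\sigma(\psi^*,\cdot)$ in place of $\sigma_t$. These constraints are linear in $\sigma$ and do not involve $D$.

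For finitely supported $\mathcal P$ and a distribution $F$ over types, the LS benchmarks are
$$\mathtt{bench}(\mathcal P,\Theta)=\inf_\sigma\max_{\psi,a,\theta}\frac1{\sigma_a(\psi,\theta)},\qquad \mathtt{bench}(\mathcal P,F)=\inf_\sigma\max_{\psi,a}\ \mathbb E_{\theta\sim F}\frac1{\sigma_a(\psi,\theta)}.$$
Here $\sigma$ ranges over feasible policies and $\psi$ over the support of $\mathcal P$. Both benchmarks are at least $n$.

**The estimator.** Given predictions $c_t\in[0,1]$ that are fixed before $a_t$ is drawn, let
$$\hat f(a)=\frac1m\sum_{t=1}^m\Big[c_t+\frac{\mathbf 1\{a_t=a\}}{p_t(a)}\big(f(\omega_t)-c_t\big)\Big].\tag{3.1}$$
For a fixed table, the per-round errors are martingale differences. Hence the mean squared error equals
$$\frac1{m^2}\,\mathbb E\sum_{t=1}^m X_t,\qquad X_t=\big(f(\omega_{a,t})-c_t\big)^2\Big(\frac1{p_t(a)}-1\Big).\tag{3.2}$$
Clipping the estimate to $[0,1]$ can only reduce the error.

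**Notation.** Let $\mathtt{OPT}_m$ be the infimum of $m\cdot\sup_{\mathtt{adv}}\mathtt{ERR}$ over feasible mechanisms with the given warm-up. The constant $c>0$ and the constants in $O(\cdot)$ depend only on $n,\Omega,\Theta,\mathcal P,u,U_{\rm out},\eta,q$.

## 4 Homogeneous agents

In this section there is a single type, which we drop from the notation.

### 4.1 Benchmark

Define
$$v_\psi(a)=\max_{A\subseteq\Omega}\psi(A\mid a)\big(1-\psi(A\mid a)\big),\qquad \mathtt{gap}_\psi(a)=\max_bU_\psi(b)-U_\psi(a).$$
The benchmark $V^*$ is the smallest $x\ge(n-1)/4$ such that
$$\mathbb E_{\psi\sim\mathcal P}\sum_a\mathtt{gap}_\psi(a)\,\frac{v_\psi(a)}{v_\psi(a)+x}\ \le\ U^*-U_{\rm out}.\tag{4.1}$$
Since $0\le v_\psi(a)\le1/4$, this is within $1/4$ of
$$\max\Big\{\frac{n-1}4,\ \frac{\mathbb E\sum_a\mathtt{gap}_\psi(a)\,v_\psi(a)}{U^*-U_{\rm out}}\Big\}.$$
For comparison, the LS benchmark is $\max\{n,\ \mathbb E\sum_a\mathtt{gap}_\psi(a)/(U^*-U_{\rm out})\}$.

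### 4.2 Results

**Theorem 4.1.** *Assume* (W). *Then*
$$\frac{V^*}{4e}-o(1)\ \le\ \mathtt{OPT}_m\ \le\ V^*+O(m^{-1/8}).$$
*If $\mathcal P$ has a density on $\Psi$ and $T_0=o(m)$, then $\mathtt{OPT}_m\to V^*$.*

This is a special case of Theorems 5.2 and 5.3, by Claim 5.1.

## 5 Heterogeneous agents

### 5.1 Benchmark

For $A\subseteq\Omega$, let $v_\psi(a,\theta,A)=\psi(A\mid a,\theta)(1-\psi(A\mid a,\theta))$. Given sampling distributions $p=(p(\theta))_{\theta\in\Theta}$ and a distribution $F$ over types, let
$$\mathtt{cost}_F(\psi,p)=\max_{a,A}\sum_\theta F(\theta)\,v_\psi(a,\theta,A)\Big(\frac1{p_a(\theta)}-1\Big),$$
with $0\cdot\infty=0$. Our benchmark is
$$V(F)=\inf_{\sigma\text{ feasible}}\ \operatorname*{ess\,sup}_{\psi\sim\mathcal P}\ \mathtt{cost}_F(\psi,\sigma(\psi)),\qquad V^*(F)=\max\Big\{V(F),\frac{n-1}4\Big\}.$$
Since $v_\psi\le1/4$, finitely supported priors satisfy
$$V^*(F)\le\frac{\mathtt{bench}(\mathcal P,F)-1}4\le\frac{\mathtt{bench}(\mathcal P,\Theta)-1}4.\tag{5.1}$$

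**Claim 5.1.** *For a single type, $V^*(F)$ coincides with the benchmark defined by* (4.1).

*Proof.* The cost is at most $x$ exactly when $p_a\ge v_\psi(a)/(v_\psi(a)+x)$ for all $a$. For $x\ge(n-1)/4$, each of these bounds is at most $1/n$. Utility is then maximized by putting all remaining probability on a best arm. The resulting policy is BIR exactly when (4.1) holds, and the left side of (4.1) is continuous in $x$. ∎

### 5.2 Our results

**Theorem 5.2.** *Assume* (W). *For all sufficiently large $m$, the mechanism of Section 5.3 is feasible. For every deterministic adversary with main-stage type frequencies $F$,*
$$m\cdot\mathtt{ERR}\ \le\ \min\Big\{\sup_{D\in\mathcal D}V^*(D),\ \ V(F)+\frac{n-1}4\Big\}+O(m^{-1/8}).$$
*For a randomized adversary, the same holds with $\mathbb E[V(F)]$ in place of $V(F)$.*

The second bound holds for any order of arrivals, and $F$ need not lie in $\mathcal D$. By (5.1), it is at most $\mathtt{bench}(\mathcal P,F)/2$. The LS guarantee is $2\,\mathtt{bench}(\mathcal P,F)$, and it requires $F$ in advance.

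**Theorem 5.3.** *Fix $\mathcal P$ and $D$. For each $m$, consider any mechanism that is BIR and BIC under $D$ throughout the main stage, with any warm-up. Let $R_m=m\cdot\sup\mathtt{ERR}$, where the supremum is over adversaries whose types are i.i.d. from $D$. Let $R=\liminf_m R_m$.*

(a) *We have $R\ge(n-1)/4$ and $V(D)\le e\,(\sqrt R+1/2)^2$. In particular, $R\ge V^*(D)/(4e)$.*

(b) *If $|\Theta_{\rm pri}|=1$, $\mathcal P$ has a density on $\Psi$, and $T_0=o(m)$, then $R\ge V^*(D)$.*

Thus $\sup_{D\in\mathcal D}V^*(D)$ determines $\mathtt{OPT}_m$ asymptotically up to a factor $4e$. Under the conditions of (b), it is the limit of $\mathtt{OPT}_m$.

### 5.3 Our mechanism

We need a policy whose incentives are as strict as possible. Call a type *indifferent* if, $\mathcal P$-almost surely, all arms give it the same utility. The next lemma is proved in Appendix B.

**Lemma 5.4.** *Assume* (W). *There are a partition of $\Theta$ into classes, each within one public type, a constant $\kappa\in(0,1]$, and a feasible state-aware policy $\sigma^\circ$ such that:*

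(a) *$\sigma^\circ$ is constant on classes, gives every arm probability at least $\kappa$, and is BIR with margin $\kappa$.*

(b) *Under $\sigma^\circ$, a type that is not indifferent loses at least $\kappa$ by misreporting into another class.*

(c) *Given $F$, any feasible policy can be replaced by a feasible policy that is constant on classes, without increasing $\mathtt{cost}_F$ in any state or decreasing the smallest sampling probability.*

In particular, $V(F)\le1/(4\kappa)$ for all $F$. Set
$$L=\lceil m^{3/4}\rceil,\qquad r=m^{-1/3},\qquad\gamma=m^{-1/7},\qquad\beta=m^{-1/8},\qquad\rho=\gamma\kappa.$$

**Phase I (rounds $1,\dots,L$).** With probability $\eta$, choose an arm uniformly. Otherwise, choose an arm that maximizes $\mathbb E[U_{\psi^*}(a,\theta)\mid H_0]$ for the observed type $\theta$. At the end of the phase, do the following.

- Draw $\hat\psi$ from the posterior on $\psi^*$ given all data so far.
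- Let $\hat D\in\mathcal D$ be closest in $\ell_1$ to the type frequencies of Phase I.
- Fix a feasible policy $\sigma^{\hat D}$, constant on classes, whose $\mathtt{cost}_{\hat D}$ is at most $V(\hat D)+\gamma$ almost surely. This policy depends only on $\hat D$.
- Set $p(\theta)=(1-\gamma)\,\sigma^{\hat D}(\hat\psi,\theta)+\gamma\,\sigma^\circ(\hat\psi,\theta)$. Every entry of $p$ is at least $\rho$.

The posteriors do not depend on $D$. If the data has probability zero under the beliefs, we use $\mathcal P$ as the posterior.

**Phase II.** Sample from $p(\theta_t)$. After $j$ rounds of this phase, let $N_j(\theta)$ count the arrivals of type $\theta$ in the phase, and let
$$W_j(a,A)=\sum_{t=L+1}^{L+j}\frac{\mathbf 1\{a_t=a\}}{p_a(\theta_t)}\Big(\mathbf 1\{\omega_t\in A\}-\hat\psi(A\mid a,\theta_t)\Big)^2\Big(\frac1{p_a(\theta_t)}-1\Big).$$
Raise an *alarm*, and end the phase, as soon as
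$$W_j(a,A)>j\,V(\hat D)+\beta m\ \text{ for some }(a,A),\qquad\text{or}\qquad N_j(\theta)<j\,\hat D(\theta)-2rm\ \text{ for some }\theta.$$

**Phase III.** After an alarm, sample uniformly.

**Estimates.** Output (3.1), clipped to $[0,1]$. In Phase II, $c_t$ is the mean of $f$ under $\hat\psi(\cdot\mid a,\theta_t)$. In the other phases, $c_t=1/2$.

### 5.4 Proof of the positive result (Theorem 5.2)

We first record how the cost behaves under mixing. For $\lambda\in(0,1)$,
$$p'\ge(1-\lambda)p\ \text{ entrywise}\quad\Longrightarrow\quad\mathtt{cost}_F(\psi,p')\le\frac{\mathtt{cost}_F(\psi,p)+\lambda/4}{1-\lambda}.\tag{5.2}$$
This follows from $\frac1{(1-\lambda)y}-1=\frac{(1/y-1)+\lambda}{1-\lambda}$ and $v_\psi\le1/4$.

**Claim 5.5.** *Let $F,G$ be distributions over types, $x\in[0,1]$ and $\varepsilon\in(0,1/4]$. If $xG(\theta)\le F(\theta)+\varepsilon$ for all $\theta$, then $xV(G)\le V(F)+O(\sqrt\varepsilon)$.*

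*Proof.* Take a policy that is nearly optimal for $F$, and mix in $\sigma^\circ$ with weight $\lambda=\sqrt\varepsilon$. The mixture is feasible, and its entries are at least $\lambda\kappa$. By (5.2),
$$xV(G)\le\frac{V(F)+\lambda/4}{1-\lambda}+\frac{\varepsilon|\Theta|}{4\lambda\kappa}.$$
The claim follows because $V(F)\le 1/(4\kappa)$. ∎

**Estimation error.** Fix a table and an arm $a$. The sampling does not depend on $f$, and the unclipped error is affine in $f$. So the mean squared error is convex in $f$, and it suffices to consider indicators $f=\mathbf 1_A$.

In (3.2), we have $X_t\le n/(4\eta)$ in Phase I and $X_t\le(n-1)/4$ in Phase III. Let $k$ be the length of Phase II. Whether round $t$ belongs to Phase II is decided before that round. If it does, the increment of $W(a,A)$ has conditional mean $X_t$ and lies in $[0,\rho^{-2}]$. There was no alarm after $k-1$ rounds, so
$$\mathbb E\sum_{t\in\text{Phase II}}X_t=\mathbb E\,W_k(a,A)\le\mathbb E\big[k\,V(\hat D)\big]+\beta m+\rho^{-2}.$$
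Adding the three phases gives
$$m\cdot\mathtt{ERR}\le\mathbb E\Big[\frac km\,V(\hat D)+\Big(1-\frac km\Big)\frac{n-1}4\Big]+O(m^{-1/8}).\tag{5.3}$$
The expression inside the expectation is at most $V^*(\hat D)$, and $\hat D\in\mathcal D$. This proves the first bound.

The type test also passed after $k-1$ rounds. Hence $k\hat D(\theta)\le mF(\theta)+2rm+1$ for every $\theta$. Claim 5.5 gives $\frac kmV(\hat D)\le V(F)+O(\sqrt r)$, which proves the second bound. For randomized adversaries, average over the table.

**Incentives.** Fix $D\in\mathcal D$. From now on, all probabilities are under the agents' beliefs.

In Phase I, the greedy branch gives each type its favorite arm given $H_0$, and the uniform branch ignores the report. So Phase I is BIC. It is BIR because $(1-\eta)(U_{\rm out}(\theta)+\eta)\ge U_{\rm out}(\theta)$, using $U_{\rm out}(\theta)+\eta\le1$.

Let $H$ be the data collected through Phase I. The pairs $(\hat\psi,H)$ and $(\psi^*,H)$ have the same law. Moreover, $\hat D$ is a function of the types, which are independent of $\psi^*$. Therefore
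$$\text{conditionally on }\hat D,\text{ the state }\hat\psi\text{ has law }\mathcal P.\tag{5.4}$$
Let $d(\psi,\psi')=\max_{a,\theta,A}|\psi(A\mid a,\theta)-\psi'(A\mid a,\theta)|$.

**Claim 5.6.** *For large $m$, with probability at least $1-\exp(-cm^{1/12})$, we have $d(\hat\psi,\psi^*)\le r$ and $\|\hat D-D\|_1\le r$, and no alarm is raised.*

*Proof.* In each round of Phase I, each (arm, public type) pair occurs with conditional probability at least $q\eta/n$. By Azuma's inequality, every pair occurs at least $N=\lfloor q\eta L/(2n)\rfloor$ times, except with probability $e^{-cL}$.

Let $\bar\psi$ be the empirical state formed from the first $N$ such samples of each pair, defined arbitrarily if there are fewer. We have $Lr^2\ge m^{1/12}$. So Hoeffding's inequality gives $d(\bar\psi,\psi^*)\le r/2$, except with probability $\exp(-cm^{1/12})$. Since $\bar\psi$ is a function of $H$, the same bound holds for $d(\bar\psi,\hat\psi)$. Hence $d(\hat\psi,\psi^*)\le r$ with the required probability.

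Next, $\|\hat D-D\|_1$ is at most twice the $\ell_1$ error of the empirical type frequencies. Hoeffding's inequality bounds it by $r$ with the required probability.

Condition on $(\psi^*,H,\hat\psi)$ satisfying both estimates, and let Phase II run without stopping. Its rounds are then i.i.d. If $Y$ is Bernoulli with mean $\mu$, then
$$\mathbb E(Y-\hat\mu)^2=\hat\mu(1-\hat\mu)+(\mu-\hat\mu)(1-2\hat\mu).$$
So each increment of $W(a,A)$ has mean at most $\mathtt{cost}_{\hat D}(\hat\psi,p)+2r/\rho$. By (5.4) and (5.2), this is almost surely at most
$$V(\hat D)+O(\gamma)+2r/\rho\ \le\ V(\hat D)+\beta/2.$$
A variance alarm therefore requires a martingale deviation of $\beta m/2$. By Hoeffding's maximal inequality, this has probability at most $\exp(-\beta^2\rho^4m/2)\le\exp(-cm^{5/28})$.

Similarly, a type alarm requires a deviation of $rm$, which has probability at most $\exp(-2r^2m)$. A union bound over $a,A,\theta$ finishes the proof. ∎

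Define the idealized utility
$$J(\theta,\theta')=\mathbb E\sum_ap_a(\theta')\,U_{\hat\psi}(a,\theta).$$
By (5.4), $J$ is an average of the utilities of the policies $(1-\gamma)\sigma^{\hat D}+\gamma\sigma^\circ$. So $J$ satisfies BIR with margin $\rho$, and it satisfies the constraints in Lemma 5.4(b) with margin $\rho$. For every $t>L$, Claim 5.6 gives
$$|U_t(\theta,\theta')-J(\theta,\theta')|\le\Pr[\text{alarm}]+\mathbb E\,d(\hat\psi,\psi^*)=O(r).$$
For large $m$, this is at most $\rho/2$. Hence BIR and those BIC constraints hold in round $t$.

The remaining BIC constraints hold with equality. Either the type is indifferent, or both reports lie in one class and receive the same distribution. ∎

### 5.5 Proof of the lower bound (Theorem 5.3)

We use two statistical lemmas, proved in Appendix C. For every $\psi\in\Psi$, define the *averaged policy*
$$\sigma^m(\psi,\theta)=\frac1m\sum_{t=1}^m\mathbb E_\psi[\sigma_t(\theta)].$$
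Here $\mathbb E_\psi$ draws all types from $D$ and all outcomes from $\psi$. By linearity, $\sigma^m$ is a feasible state-aware policy.

The first lemma involves only the sampling rates at $\psi$ itself. The mechanism may sample very differently at nearby states.

**Lemma 5.7.** *Fix $\psi,a,A$ and $h\in[0,\infty)^\Theta$ with $\|h\|_\infty^2<m$. Write $v_\theta=v_\psi(a,\theta,A)$. Then*
$$\sqrt{R_m}+\frac12\ \ge\ \Big(\sum_\theta D(\theta)h_\theta v_\theta\Big)\exp\Big(-\frac{\sum_\theta D(\theta)\,\sigma^m_a(\psi,\theta)\,h_\theta^2v_\theta}{2\,(1-\|h\|_\infty^2/m)}\Big).$$

The second lemma is sharp, but holds only at almost every state. Let $\Psi^+$ be the set of states whose outcome distributions may depend on the full type. We equip it with Lebesgue measure and define $\mathtt{cost}$ on it by the same formula.

**Lemma 5.8.** *Fix a type distribution $G$. Consider any sequence of mechanisms, with intervals $S=S_m$ of main-stage rounds such that $|S|\to\infty$. For $\psi\in\Psi^+$, let $\mathtt{adv}_\psi$ draw the rounds of $S$ independently, with types from $G$ and independent outcomes from $\psi$. It may also draw $o(|S|)$ warm-up rounds in this way. The rest of the table is independent of these rounds, and its law does not depend on $\psi$. Suppose that*

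- *the policies $(\psi,\theta)\mapsto|S|^{-1}\sum_{t\in S}\mathbb E_{\mathtt{adv}_\psi}[\sigma_t(\theta)]$ converge weak-∗ in $L^\infty(\Psi^+)$ to $\sigma$;*
- *$\limsup_m\ (m^2/|S|)\,\sup_\psi\mathtt{ERR}(\mathtt{mech}\mid\mathtt{adv}_\psi)\le R'$.*

*Then $\mathtt{cost}_G(\psi,\sigma(\psi))\le R'$ for almost every $\psi\in\Psi^+$.*

Assume $R<\infty$, and pass to a subsequence along which $R_m\to R$. The relevant $L^1$ spaces are separable, so any sequence of policies has a weak-∗ convergent subsequence. The limit is again a policy.

**The bound $R\ge(n-1)/4$.** Apply Lemma 5.8 with $G=D$, with $S$ the whole main stage, and with a warm-up drawn from one fixed state. Let $A$ be a single outcome. For any $\varepsilon>0$, a set of states of positive measure has $v_\psi(a,\theta,A)\ge1/4-\varepsilon$ for all $a,\theta$. Any distribution $p$ over arms satisfies $\frac1n\sum_a1/p_a\ge n$. Averaging over arms gives $R\ge(1/4-\varepsilon)(n-1)$. Let $\varepsilon\to0$.

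**The rest of part (a).** Let $\sigma$ be a weak-∗ limit of $\sigma^m$ in $L^\infty(\mathcal P)$. It is feasible, because the constraints are integrals against bounded functions.

After taking logarithms, Lemma 5.7 bounds a linear function of $\sigma^m$ from below. The positive part of that lower bound is bounded and converges pointwise. So the inequality passes to the limit: $\mathcal P$-almost surely,
$$\sum_\theta D(\theta)\,\sigma_a(\psi,\theta)\,h_\theta^2v_\theta\ \ge\ 2\log\frac{\sum_\theta D(\theta)h_\theta v_\theta}{\sqrt R+1/2}.$$
Outside a single null set, this holds for all $a,A$ and rational $h$. By continuity, it holds for all $h\ge0$.

For $\varepsilon>0$, let $Q=\sum_\theta D(\theta)v_\theta/(\sigma_a(\psi,\theta)+\varepsilon)$. If $Q>0$, take $h_\theta=Q^{-1/2}/(\sigma_a(\psi,\theta)+\varepsilon)$. The left side is then at most 1, and the numerator on the right is $\sqrt Q$. Thus $Q\le e(\sqrt R+1/2)^2$.

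Letting $\varepsilon\to0$ gives $\mathtt{cost}_D(\psi,\sigma(\psi))\le e(\sqrt R+1/2)^2$ almost surely. So $V(D)$ obeys the same bound. Finally, $R\ge1/4$ implies $\sqrt R+1/2\le2\sqrt R$.

**Part (b).** Here $\Psi^+=\Psi$. Apply Lemma 5.8 with $G=D$ and $S$ the whole main stage, drawing the warm-up from $\psi$ as well. The policies in that lemma are then exactly $\sigma^m$. Their weak-∗ limit is feasible, because $\mathcal P$ has a density. Its cost is at most $R$ almost everywhere, and hence $\mathcal P$-almost surely. So $V(D)\le R$. ∎

## 6 Trials with few review points

A *$K$-batch mechanism* splits the main stage in advance into at most $K$ intervals. Within an interval, the policies $\sigma_t$ do not depend on data from that interval. Let $\mathtt{OPT}_{m,K}$ be $\mathtt{OPT}_m$ restricted to such mechanisms.

**Theorem 6.1.** *Assume* (W). *Let $\mathcal P$ have finite support, let $\mathcal D=\{D\}$, and write $B=\mathtt{bench}(\mathcal P,\Theta)$. For every fixed $K\ge2$,*
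$$\max\Big\{\frac{V^*(D)}{4e},\ \frac{B-1}{4K}\Big\}-o(1)\ \le\ \mathtt{OPT}_{m,K}\ \le\ 3V^*(D)+\frac{2B}{K-1}+o(1).$$
*The lower bound also holds for $K=1$.*

*Proof of the lower bound.* The first term is Theorem 5.3. For the second, let $S$ be the longest batch, so $|S|\ge m/K$. Averaging the mechanism over $S$ under the beliefs gives a feasible state-aware policy. This policy has an entry of size at most $1/B$, at some arm $a$, type $\theta$, and state $\psi_0$ in the support. Pass to a subsequence along which this triple is constant and $m\cdot\sup\mathtt{ERR}$ tends to its lower limit $R$.

Define $\mathtt{adv}_\psi$ as follows. Before $S$, it draws types from $D$ and outcomes from $\psi_0$. During $S$, it sends only type $\theta$, with outcomes from $\psi$. After $S$, its table is constant.

The mechanism does not adapt within $S$. So its average probability of arm $a$ in $S$ is at most $1/B$, for every $\psi$. Apply Lemma 5.8 with $G$ concentrated on $\theta$ and $R'=KR$. This gives $KR\ge v_\psi(a,\theta,A)(B-1)$ for almost every $\psi$. Let $v_\psi(a,\theta,A)\to1/4$.

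*Proof of the upper bound.* Let $\sigma^B$ be a feasible policy with all entries at least $1/B$ on the support. It exists by compactness, and by Lemma 5.4(c) we may take it constant on classes. Modify the mechanism of Section 5.3 as follows.

- Phase I is the first batch. The remaining rounds form $K-1$ batches of nearly equal length.
- Replace $\sigma^{D}$ by $(\sigma^D+\sigma^B)/2$.
- Replace $V(D)$ by $V'=2V(D)+1/4$ in the variance test.
- Run the variance test only at the ends of batches, and omit the type test.

By (5.2), the new policy costs at most $V'+2\gamma$. So the incentive analysis is unchanged.

Let $k'$ be the number of Phase II rounds before the last batch of that phase. Then $W_{k'}\le k'V'+\beta m$. The difference $W_j-\sum_{t=L+1}^{L+j}X_t$ is a martingale with increments bounded by $\rho^{-2}$. By Doob's inequality, its largest absolute value has expectation at most $2\sqrt m/\rho^2=o(m)$.

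In the last batch of Phase II, $X_t\le2B/(1-\gamma)$, because $\hat\psi$ always lies in the support. Summing as in (5.3),
$$m\cdot\mathtt{ERR}\le\max\Big\{V',\frac{n-1}4\Big\}+\frac{2B}{K-1}+o(1).$$
The maximum is at most $3V^*(D)$. ∎

## 7 Conclusions and open questions

The optimal error of an incentivized trial is governed by a variance-weighted benchmark. The LS benchmark describes the regime of boundedly many reviews, and its contribution decays as $1/K$.

Three questions remain open. First, what is the exact constant for priors with atoms, or with private types? Our bounds there differ by a factor of at most $4e$, which tends to $e$ as $V^*$ grows. Second, what is the optimal error at moderate sample sizes? Third, our alarms are affordable because the agents believe in stationary outcomes and i.i.d. types. What can be achieved if they expect drift?

## Appendix A. A numerical example

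There are two arms, one type, and two outcomes. An adverse event has utility 0, and its absence has utility 1. Fix $\alpha\in(0,1/2)$ and $0<\varepsilon\le\alpha/12$.

The old arm has event rate $2\varepsilon$ and is the outside option. The new arm has rate $\varepsilon$ with prior probability $\alpha$, and rate $3\varepsilon$ otherwise. This instance satisfies the LS assumptions.

Here $U^*-U_{\rm out}=\alpha\varepsilon$, and the worse arm has gap $\varepsilon$ in both states. So $\mathtt{bench}=1/\alpha$. All variances are at most $3\varepsilon$, so $v/(v+1/4)\le12\varepsilon\le\alpha$. Thus (4.1) holds at $x=1/4$, and $V^*=1/4$.

For $\alpha=0.01$, the limiting values of $m\cdot\mathtt{ERR}$ are as follows.

| Mechanism | $m\cdot\mathtt{ERR}$ |
|---|---|
| LS guarantee | $\le200$ |
| Any mechanism that does not adapt in the main stage (Theorem 6.1) | $\ge24.75$ |
| Our mechanism (Theorem 5.2) | $\le0.25$ |
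| Any mechanism, even without incentive constraints (Section 5.5) | $\ge0.25$ |

As $\alpha\to0$, the advantage of adaptivity is unbounded.

## Appendix B. Proof of Lemma 5.4

Let $\langle x,y\rangle=\mathbb E_{\psi\sim\mathcal P}\sum_ax(\psi,a)\,y(\psi,a)$, and define
$$g_\theta(\psi,a)=U_\psi(a,\theta)-\frac1n\sum_bU_\psi(b,\theta).$$
Type $\theta$ values a map $s$ from states to distributions over arms at $\langle s,g_\theta\rangle$, plus a constant.

Let $\bar g_\theta=g_\theta/\|g_\theta\|$, with $\bar g_\theta=0$ for indifferent types. Two types are in the same class if they have the same public type and their functions $\bar g$ agree almost surely. Such types almost surely have the same best arms. Within each class, we use one representative's function $\bar g_\theta$ and best-arm rule $b_\theta$.

**Parts (a) and (b).** Choose $\xi>0$ so small that $s_\theta=1/n+\xi\bar g_\theta\ge1/(2n)$ everywhere. Each $s_\theta$ sums to 1 over the arms. This is a version of the spherical scoring rule (Gneiting and Raftery, 2007). Define
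$$\sigma^\circ(\cdot,\theta)=(1-\eta/2)\,b_\theta+(\eta/2)\,s_\theta.$$
Its entries are at least $\eta/(4n)$. Condition (W) implies $U^*(\theta)\ge U_{\rm out}(\theta)+\eta$. So its truthful utility is at least $(1-\eta/2)(U_{\rm out}(\theta)+\eta)\ge U_{\rm out}(\theta)+\eta/2$.

The best-arm rule is BIC. Hence reporting $\theta'$ costs type $\theta$ at least
$$\frac\eta2\,\xi\,\|g_\theta\|\,\big(1-\langle\bar g_\theta,\bar g_{\theta'}\rangle\big)\ \ge\ 0.$$
This is positive if $\theta$ is not indifferent and $\theta'$ lies in another class. Let $\kappa$ be the minimum of $\eta/(4n)$ and these finitely many positive numbers.

**Part (c).** Let $\sigma$ be feasible, and let $\theta,\theta'$ be in one class. Their two BIC constraints give $\langle\sigma(\cdot,\theta)-\sigma(\cdot,\theta'),\bar g_\theta\rangle=0$. So each type values all the maps offered to its class equally.

Replace these maps by their $F$-weighted average, or by their plain average if the class has weight zero. Truthful utilities do not change. Utilities from misreporting become averages of the old ones, so the policy remains feasible. The variances are constant within a class and $1/y$ is convex, so the cost does not increase. Averaging cannot decrease the smallest entry. ∎

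## Appendix C. Statistical lower bounds

In both proofs, $f=\mathbf 1_A$, $Y_t=f(\omega_{a,t})$ and $\mu_\theta=\psi(A\mid a,\theta)$.

### Proof of Lemma 5.7

Let $z_\theta(\omega)=f(\omega)-\mu_\theta$. Adversaries $\mathtt{adv}^\pm$ draw types from $D$ and outcomes from $\psi$, with one change. In the main stage, arm $a$ has outcome distribution
$$\psi(\omega\mid a,\theta)\,\big(1\pm h_\theta z_\theta(\omega)/\sqrt m\big).$$
Under these adversaries, the target $\frac1m\sum_tY_t$ has variance at most $1/(4m)$. Its means $\mu^\pm$ satisfy
$$\mu^+-\mu^-=\frac2{\sqrt m}\sum_\theta D(\theta)h_\theta v_\theta.$$
By the triangle inequality in $L^2$,
$$\sqrt{\mathbb E_\pm\big(\hat f(a)-\mu^\pm\big)^2}\le\frac{\sqrt{R_m}+1/2}{\sqrt m}.$$

The likelihood ratios of the observed data, relative to $\mathbb E_\psi$, are
$$\Lambda^\pm=\prod_{t\in[m]:\,a_t=a}\big(1\pm h_{\theta_t}z_{\theta_t}(\omega_t)/\sqrt m\big).$$
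Multiply the inequality $\mu^+-\mu^-\le|\hat f(a)-\mu^+|+|\hat f(a)-\mu^-|$ by $\sqrt{\Lambda^+\Lambda^-}$ and take expectations. Cauchy–Schwarz gives
$$(\mu^+-\mu^-)\ \mathbb E_\psi\sqrt{\Lambda^+\Lambda^-}\le\frac{2(\sqrt{R_m}+1/2)}{\sqrt m}.$$
By Jensen's inequality and the bound $\log(1-x)\ge-x/(1-x)$,
$$\log\mathbb E_\psi\sqrt{\Lambda^+\Lambda^-}\ \ge\ -\frac{\mathbb E_\psi\sum_{t\in[m]:\,a_t=a}h_{\theta_t}^2z_{\theta_t}(\omega_t)^2/m}{2\,(1-\|h\|_\infty^2/m)}.$$
The numerator equals $\sum_\theta D(\theta)\sigma_a^m(\psi,\theta)h_\theta^2v_\theta$. Combining the last two displays proves the lemma. ∎

### Proof of Lemma 5.8

Fix $a$ and $A$. Fix a direction $w=(w_\theta)_\theta$ in the coordinates $\psi(\cdot\mid a,\theta)$, with $\sum_\omega w_\theta(\omega)=0$ for each $\theta$. Write
$$d_\theta=\sum_{\omega\in A}w_\theta(\omega),\qquad i_\theta=\sum_\omega\frac{w_\theta(\omega)^2}{\psi(\omega\mid a,\theta)},\qquad v_\theta=\mu_\theta(1-\mu_\theta).$$
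Draw $\psi$ from a density $\pi=\varphi^2$, where $\varphi$ is smooth with compact support in the interior of $\Psi^+$. Then run $\mathtt{adv}_\psi$.

Let $Z$ consist of the mechanism's randomness, its observations, and the part of the table whose law does not depend on $\psi$. Let $S_1$ be the rounds of $S$ with $a_t=a$, and let $S_0=S\setminus S_1$.

**Separating the unobserved outcomes.** Given $(\psi,Z)$, the variables $Y_t$ for $t\in S_0$ are independent Bernoulli with means $\mu_{\theta_t}$. All other main-stage $Y_t$ are functions of $Z$. Put
$$\Gamma=m\hat f(a)-\sum_{t\in[m]\setminus S_0}Y_t-\sum_{t\in S_0}\mu_{\theta_t}.$$
Then
$$m^2\sup_\psi\mathtt{ERR}\ \ge\ \mathbb E\,\Gamma^2+\mathbb E\sum_{t\in S_0}v_{\theta_t}.\tag{C.1}$$

**The van Trees step.** The joint density of $(\psi,Z)$ is $\pi(\psi)$, times the probabilities of the observed outcomes drawn from $\psi$, times a factor that does not depend on $\psi$. Let $\ell$ be the derivative of its logarithm in direction $w$. For fixed $Z$, we have $\partial_w\Gamma=-\sum_{t\in S_0}d_{\theta_t}$. Integration by parts gives
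$$\mathbb E[\Gamma\ell]=\mathbb E\sum_{t\in S_0}d_{\theta_t}.$$
Given $\psi$, the contributions of the observations to $\ell$ are martingale differences. Hence
$$\mathbb E\,\ell^2=4\int(\partial_w\varphi)^2+\mathbb E\sum_{t\in S_1}i_{\theta_t}+o(|S|).$$
The last term accounts for the warm-up, using that $i_\theta$ is bounded on the support of $\pi$.

Substitute $\Gamma^2\ge2\Gamma\ell-\ell^2$ into (C.1) and divide by $|S|$. The resulting bound is affine in the averaged sampling probabilities, so it passes to the weak-∗ limit:
$$R'\ge\int\pi(\psi)\,\Phi_w(\psi)\,d\psi,\qquad\Phi_w(\psi)=\sum_\theta G(\theta)\Big[\big(1-\sigma_a(\psi,\theta)\big)(2d_\theta+v_\theta)-\sigma_a(\psi,\theta)\,i_\theta\Big].$$

**Localizing.** This holds for every such $\pi$. By Lebesgue differentiation, $\Phi_w(\psi)\le R'$ almost everywhere. Taking a countable dense set of directions and using continuity in $w$, it holds for almost every $\psi$ and all $w$ at once.

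At such a state, choose $w_\theta(\omega)=h_\theta\,\psi(\omega\mid a,\theta)(f(\omega)-\mu_\theta)$. Then $d_\theta=h_\theta v_\theta$ and $i_\theta=h_\theta^2v_\theta$. For $y\in[0,1]$,
$$\sup_{h\in\mathbb R}\big[(1-y)(2h+1)-yh^2\big]=\frac1y-1,$$
where both sides are infinite at $y=0$. Optimizing each $h_\theta$ gives
$$\sum_\theta G(\theta)\,v_\theta\Big(\frac1{\sigma_a(\psi,\theta)}-1\Big)\le R'.$$
There are finitely many pairs $(a,A)$, so $\mathtt{cost}_G(\psi,\sigma(\psi))\le R'$ almost everywhere. ∎
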